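\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Entropy Density and Mismatch Theorems\\
for Scalar Quantization with R\'enyi Entropy Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High-rate scalar quantization is considered under $r$th power
distortion, with rate measured by the R\'enyi entropy of order
$\alpha\in(0,1)$. Kreitmeier and Linder determined how an
asymptotically optimal sequence of quantizers spreads its entropy and
distortion over the line, and how it performs on a mismatched source. A
short, self-contained proof of these theorems is given. A lower bound
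on the distortion of a single cell, combined with the equality case of
the arithmetic--geometric mean inequality, identifies the limit of the
rescaled cell probabilities. Both theorems then follow by integration.
The sharp high-rate formula on which the original argument relies is
proved as well. The proof covers every $r>0$, every source with a
density and a finite $r$th moment, and quantizers with arbitrary Borel
cells.
\end{abstract}

\section{Introduction}

High-rate quantization theory asks how fast the least achievable
distortion decays as the rate grows, and what nearly optimal quantizers
look like. The basic answer to the first question is due to Zador; see
\cite{GrNe98,GrLu00} for the history and for proofs. On the second,
Bucklew \cite{Buc84} showed that asymptotically optimal fixed-rate
quantizers have a limiting point density, and computed their distortion
on a source for which they were not designed. Gray and Linder
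\cite{GrLi03} solved this mismatch problem under a Shannon entropy
constraint.

These two notions of rate are the cases $\alpha=0$ and $\alpha=1$ of
the R\'enyi entropy of the quantizer output. For $\alpha\in(0,1)$,
Kreitmeier and Linder \cite{KrLi11} found the sharp high-rate formula
for scalar sources with a weakly unimodal density. Bouchitt\'e, Jimenez
and Mahadevan \cite{BoJiMa11} obtained a formula of the same form on
compact domains in any dimension, with a constant that is in general
not explicit (see the account in \cite{BoCr21}). In \cite{KrLi12},
Kreitmeier and Linder went on to prove an entropy density theorem and a
mismatch theorem for arbitrary asymptotically optimal sequences. We
know of no other proof of these two results.

The proof in \cite{KrLi12} adapts Bucklew's method. It conditions the
source on an interval and on its complement, bounds the effect of the
cells that meet both sets, and applies the high-rate formula to each
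part. It therefore rests on \cite{KrLi11}, which uses companding, the
exact solution for the uniform source \cite{Kre10}, and estimates for
mixtures. For the complement it needs an extension of \cite{KrLi11},
indicated in a footnote. The mismatch theorem takes two further
approximation steps.

Here the source is never split. We regard the probability of the cell
containing $x$ as a function of $x$, and show that a normalized power
of this function converges in $L^1$. The density and mismatch theorems
become two instances of one limit formula. Only textbook measure theory
is used. In particular, we prove the high-rate formula instead of
quoting it. Weak unimodality, the moment of order $r+\delta$, the
condition $r>1$, and the restriction to interval cells, all assumed in
\cite{KrLi12}, are not needed.

The ingredients have earlier sources. Identifying a limit from the
equality case of a convexity inequality is the idea behind
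\cite{Buc84}, \cite[Thm.~7.5]{GrLu00} and \cite{KrLi12}, where it is
applied to the parts of a fixed partition. We apply it at each point.
The single-cell bound is a form of the classical fact that balls
minimize moments \cite{GrLu00}. Closest in spirit is the work of Koch
and Vazquez-Vilar \cite{KoVa18} for $\alpha=1$. They make the
cell-by-cell converse of Gish and Pierce \cite{GiPi68} rigorous without
continuity assumptions, and extract from it a necessary condition for
asymptotic optimality. Bourne and Cristoferi \cite{BoCr21} use cellwise
bounds for a planar problem with $\alpha<1$. Our achievability proof
combines the usual piecewise uniform construction with a random shift,
as in dithered quantization \cite{Ziv85}.

Section~\ref{sec_prelim} fixes notation and explains the idea.
Sections~\ref{sec_density} and~\ref{sec_mismatch} treat the density and
mismatch theorems, and Section~\ref{sec_concl} comments on the scope of
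the method. The Appendix proves the one lemma that we need and the
high-rate formula. Theorems 1--3 and Corollary~1 carry the same numbers
as the results of \cite{KrLi12} that they contain.

\section{Preliminaries and overview of the proof}
\label{sec_prelim}

\subsection{R\'enyi entropy and quantization}

Fix $r>0$ and $\alpha\in(0,1)$, and let $\lambda$ be Lebesgue measure.
Throughout, $\mu=g\lambda$ is a probability measure on $\R$ with
density $g$ and $\int|x|^r\,d\mu(x)<\infty$. The abbreviation ``a.e.''
and the norm $\|\cdot\|_1$ refer to $\mu$. Thus $0<g<\infty$ a.e.

A \emph{quantizer} is a Borel map $q:\R\to\R$ with countable range. Its
\emph{cells} are the sets $q^{-1}(a)$, $a\in q(\R)$, and its entropy
and distortion are
\[
H^\alpha_\mu(q)=\frac1{1-\alpha}\log\sum_{a\in q(\R)}\mu(q^{-1}(a))^\alpha,
\qquad
D_\mu(q)=\int|x-q(x)|^r\,d\mu(x).
\]
Since $\mu$ has no atoms, $D_\mu(q)>0$. The optimal distortion at rate
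$R$ is
\[
D^\alpha_\mu(R)=\inf\{D_\mu(q):H^\alpha_\mu(q)\le R\}.
\]

\subsection{Quantization coefficient and entropy density}

We use the exponents $\beta_1,\beta_2$ of \cite{KrLi12} and one
abbreviation:
\[
s=\frac r{1-\alpha},\qquad \beta_2=1+s,\qquad
\beta_1=\frac{1-\alpha+\alpha r}{1-\alpha+r}.
\]
They satisfy
\begin{equation}\label{eq_exp}
\beta_1\beta_2=1+\alpha s,\qquad
\beta_1=1-\frac r{\beta_2}=\alpha+\frac{1-\alpha}{\beta_2}.
\end{equation}
Put
\[
C(r)=\frac1{2^r(1+r)},\qquad Z=\int g^{\beta_1}\,d\lambda,\qquad
Q_{\alpha,r}(\mu)=C(r)Z^{\beta_2},\qquad
\hat\mu=\frac{g^{\beta_1}}{Z}\,\lambda .
\]
The finiteness of $Z$ is part of Theorem~\ref{thm_rate}. The number
$Q_{\alpha,r}(\mu)$ is called the quantization coefficient, and
$g^{\beta_1}/Z$ the entropy density.

\subsection{The idea}

Informally, a small cell of probability $p$ near $x$ has length about
$p/g(x)$, so its conditional distortion is at least about
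$C(r)(p/g(x))^r$. Its contribution to $e^{(1-\alpha)H^\alpha_\mu(q)}$,
per unit of probability, is $p^{\alpha-1}$. If the first quantity is
multiplied by the $s$th power of the second, the unknown $p$ cancels.
This gives a pointwise lower bound on a geometric mean of the local
entropy and the local distortion. For an asymptotically optimal
sequence, after normalization, the lower bound has the same integral as
the corresponding arithmetic mean. The two means must then agree in the
limit, which determines both local quantities.

\section{Entropy density and related results}
\label{sec_density}

The following formula was obtained in \cite{KrLi11} under stronger
hypotheses. It is proved in the Appendix, independently of
Theorem~\ref{thm_density}.

\begin{theorem}\label{thm_rate}
We have $0<Z<\infty$ and
$\displaystyle\lim_{R\to\infty}e^{rR}D^\alpha_\mu(R)=Q_{\alpha,r}(\mu)$.
\end{theorem}

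\begin{definition}
Quantizers $q_n$ of finite entropy and distortion form an
\emph{asymptotically optimal} sequence for $\mu$ if
$H^\alpha_\mu(q_n)\to\infty$ and
$D_\mu(q_n)/D^\alpha_\mu(H^\alpha_\mu(q_n))\to1$.
\end{definition}

For any sequence $(q_n)$ we write
\[
S_n=e^{(1-\alpha)H^\alpha_\mu(q_n)},\qquad D_n=D_\mu(q_n),\qquad
\rho_n(x)=|x-q_n(x)|^r .
\]
By Theorem~\ref{thm_rate}, asymptotic optimality is equivalent to
\begin{equation}\label{eq_opt}
S_n\to\infty\qquad\text{and}\qquad S_n^sD_n\to Q_{\alpha,r}(\mu).
\end{equation}
In particular, it implies $D_n\to0$.

\begin{theorem}\label{thm_density}
Let $(q_n)$ be asymptotically optimal for $\mu$. For every bounded
Borel function $\varphi\ge0$,
\begin{align}
\lim_{n\to\infty}\frac1{S_n}\sum_{a\in q_n(\R)}
\biggl(\int_{q_n^{-1}(a)}\varphi\,d\mu\biggr)^{\alpha}
&=\int\varphi^\alpha\,d\hat\mu,\label{eq_ent}\\
\lim_{n\to\infty}\frac1{D_n}\int\varphi\rho_n\,d\mu
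&=\int\varphi\,d\hat\mu.\label{eq_dist}
\end{align}
In particular, if $A$ is a Borel set with $\mu(A)>0$ and
$\mu_A=\mu(\cdot|A)$, then
\begin{equation}\label{eq_entA}
\lim_{n\to\infty}
\frac{e^{(1-\alpha)H^\alpha_{\mu_A}(q_n)}}{e^{(1-\alpha)H^\alpha_{\mu}(q_n)}}
=\frac{\int_Ag^{\beta_1}\,d\lambda}{\int_\R g^{\beta_1}\,d\lambda}\,
\mu(A)^{-\alpha},
\end{equation}
and $(q_n)$ is asymptotically optimal for $\mu_A$:
\begin{equation}\label{eq_optA}
H^\alpha_{\mu_A}(q_n)\to\infty,\qquad
e^{rH^\alpha_{\mu_A}(q_n)}D_{\mu_A}(q_n)\to Q_{\alpha,r}(\mu_A).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~2 of \cite{KrLi12} consists of \eqref{eq_entA} and
\eqref{eq_optA} for $A=(c,d]$ and $A=\R\setminus(c,d]$.
\end{remark}

Let $T_n(x)$ be the cell of $q_n$ that contains $x$. Its probability
$p_n(x)=\mu(T_n(x))$ is positive a.e., so we may define the cell
average
\[
E_n\varphi(x)=\frac1{p_n(x)}\int_{T_n(x)}\varphi\,d\mu .
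\]
This is conditional expectation given $q_n$. It preserves integrals and
is a contraction on $L^1(\mu)$. The following lemma does not involve
entropy or optimality. Its short proof is in the Appendix.

\begin{lemma}\label{lem_cell}
Suppose that $D_n\to0$.
\begin{itemize}
\item[(i)] For every $\varphi\in L^1(\mu)$, we have
$\|E_n\varphi-\varphi\|_1\to0$.
\item[(ii)] For every bounded Borel function $\varphi\ge0$, there is a
subsequence along which
\[
\liminf_{n\to\infty}\frac{E_n(\varphi\rho_n)}{p_n^r}
\ge C(r)\frac{\varphi}{g^r}\qquad\text{a.e.}
\]
\end{itemize}
\end{lemma}

To apply the lemma when $S_n$ and $D_n$ are finite, set
\[
u_n=\frac{p_n^{\alpha-1}}{S_n},\qquad
v_n[\varphi]=\frac{E_n(\varphi\rho_n)}{D_n},\qquad
m_n=\frac{su_n+v_n[1]}{1+s},\qquad
w=\frac{g^{\beta_1-1}}{Z}.
\]
Each of $u_n$, $v_n[1]$, $m_n$ and $w$ is a probability density with
respect to $\mu$, and $w\mu=\hat\mu$. We have $(S_nu_n)^s=p_n^{-r}$
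and, by \eqref{eq_exp}, $C(r)g^{-r}=Q_{\alpha,r}(\mu)w^{1+s}$. So the
inequality in (ii) reads
\begin{equation}\label{eq_key}
\liminf_{n\to\infty}\,(S_n^sD_n)\,u_n^s\,v_n[\varphi]
\ge Q_{\alpha,r}(\mu)\,\varphi\,w^{1+s}\qquad\text{a.e.}
\end{equation}
We combine it with the arithmetic--geometric mean inequality
\begin{equation}\label{eq_amgm}
\frac{su+v}{1+s}\ge(u^sv)^{1/(1+s)}\qquad(u,v\ge0),
\end{equation}
in which equality holds only for $u=v$.

\begin{proof}[Proof of Theorem~\ref{thm_density}]
By homogeneity we may assume $0\le\varphi\le1$ in \eqref{eq_ent} and
\eqref{eq_dist}. It suffices to show that every subsequence has a
further subsequence along which these limits hold, so we may pass to
subsequences freely. By \eqref{eq_opt} and \eqref{eq_key}, we may thus
assume that
\begin{equation}\label{eq_three}
\liminf_{n\to\infty}u_n^s\,v_n[\psi]\ge\psi\,w^{1+s}
\quad\text{a.e.}\qquad\text{for }\psi\in\{1,\varphi,1-\varphi\}.
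\end{equation}

\smallskip\noindent
1. \emph{The cell probabilities.} From \eqref{eq_amgm} and
\eqref{eq_three} with $\psi=1$ we get $\liminf m_n\ge w$ a.e. Since
$m_n$ and $w$ are probability densities, dominated convergence gives
(this is Scheff\'e's argument)
\begin{equation}\label{eq_scheffe}
\|m_n-w\|_1=2\int(w-m_n)^+\,d\mu\to0 .
\end{equation}
Pass to a subsequence with $m_n\to w$ a.e. For almost every $x$, the
sequence $(u_n(x),v_n[1](x))$ is then bounded, and each of its limit
points $(u,v)$ satisfies
\[
w(x)=\frac{su+v}{1+s}\ge(u^sv)^{1/(1+s)}\ge w(x).
\]
This forces $u=v=w(x)$. Hence $u_n\to w$ a.e., and $\|u_n-w\|_1\to0$ as
in \eqref{eq_scheffe}.

\smallskip\noindent
2. \emph{Entropy.} The expression under the limit in \eqref{eq_ent}
equals $\int u_n(E_n\varphi)^\alpha\,d\mu$. It differs from
$\int w\varphi^\alpha\,d\mu=\int\varphi^\alpha\,d\hat\mu$ by at most
\[
\|u_n-w\|_1+\int w\,|E_n\varphi-\varphi|^\alpha\,d\mu .
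\]
The last integrand is at most $w$ and tends to zero in measure by
Lemma~\ref{lem_cell}(i). This proves \eqref{eq_ent}.

\smallskip\noindent
3. \emph{Distortion.} Since $u_n\to w>0$ a.e., \eqref{eq_three} gives
$\liminf v_n[\psi]\ge\psi w$ a.e. By Fatou's lemma,
\[
\liminf_{n\to\infty}\frac1{D_n}\int\psi\rho_n\,d\mu
=\liminf_{n\to\infty}\int v_n[\psi]\,d\mu\ge\int\psi\,d\hat\mu .
\]
The choice $\psi=\varphi$ is the lower bound in \eqref{eq_dist}. As
$\int\rho_n\,d\mu=D_n$, the choice $\psi=1-\varphi$ is the upper bound.

\smallskip\noindent
4. \emph{Conditional distributions.} Now take $\varphi=1_A/\mu(A)$, so
that $\varphi\mu=\mu_A$. Then \eqref{eq_ent} becomes \eqref{eq_entA}.
That limit is positive, so $H^\alpha_{\mu_A}(q_n)\to\infty$.
Multiplying the second limit in \eqref{eq_opt} by \eqref{eq_dist} and
by the $s$th power of \eqref{eq_entA}, we obtain
\[
e^{rH^\alpha_{\mu_A}(q_n)}D_{\mu_A}(q_n)\to
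Q_{\alpha,r}(\mu)\frac{\hat\mu(A)^{1+s}}{\mu(A)^{1+\alpha s}}
=C(r)\frac{\bigl(\int_Ag^{\beta_1}\,d\lambda\bigr)^{\beta_2}}
{\mu(A)^{\beta_1\beta_2}}
=Q_{\alpha,r}(\mu_A).
\]
This is \eqref{eq_optA}. It is equivalent to asymptotic optimality for
$\mu_A$, because $\mu_A$ has a density and a finite $r$th moment.
\end{proof}

\begin{corollary}\label{cor_dist}
Let $(q_n)$ be asymptotically optimal for $\mu$. Then
\begin{itemize}
\item[(i)] $\int_A\rho_n\,d\mu\big/\int_\R\rho_n\,d\mu\to\hat\mu(A)$
for every Borel set $A$;
\item[(ii)] the measures $e^{rH^\alpha_\mu(q_n)}\rho_n\mu$ converge to
$C(r)Z^sg^{\beta_1}\lambda$ on every Borel set, and hence weakly.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $\varphi=1_A$ in \eqref{eq_dist}. For (ii), multiply by
$S_n^sD_n\to C(r)Z^{1+s}$.
\end{proof}

\section{Asymptotic mismatch}
\label{sec_mismatch}

Suppose now that quantizers designed for $\mu$ are used on another
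source $\nu$. This amounts to a different choice of $\varphi$ in
Theorem~\ref{thm_density}. Lebesgue integrals in this section are taken
over $\{g>0\}$.

\begin{theorem}\label{thm_mismatch}
Let $\nu=f\lambda$ be a probability measure with $f\le Mg$ for some
$M<\infty$. If $(q_n)$ is asymptotically optimal for $\mu$, then
\begin{equation}\label{eq_mis1}
\lim_{n\to\infty}e^{(1-\alpha)(H^\alpha_\nu(q_n)-H^\alpha_\mu(q_n))}
=\frac{\int(f/g)^\alpha g^{\beta_1}\,d\lambda}{\int g^{\beta_1}\,d\lambda}
\end{equation}
and
\begin{equation}\label{eq_mis2}
\lim_{n\to\infty}e^{rH^\alpha_\nu(q_n)}D_\nu(q_n)
=C(r)\biggl(\int f^\alpha g^{\frac{1-\alpha}{\beta_2}}\,d\lambda
\biggr)^{\frac r{1-\alpha}}\int fg^{-\frac r{\beta_2}}\,d\lambda .
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi=f/g$ on $\{g>0\}$ and $\varphi=0$ elsewhere, so that
$\varphi\mu=\nu$. Then \eqref{eq_ent} is \eqref{eq_mis1}. Multiplying
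limits as in step~4 above gives
\begin{align*}
e^{rH^\alpha_\nu(q_n)}D_\nu(q_n)&\to
C(r)Z^{1+s}\biggl(\int\varphi^\alpha\,d\hat\mu\biggr)^{s}\int\varphi\,d\hat\mu\\
&=C(r)\biggl(\int f^\alpha g^{\beta_1-\alpha}\,d\lambda\biggr)^{s}
\int fg^{\beta_1-1}\,d\lambda ,
\end{align*}
which is \eqref{eq_mis2} by \eqref{eq_exp}.
\end{proof}

\section{Concluding remarks}
\label{sec_concl}

The density and mismatch theorems were both derived from the
convergence $\|u_n-w\|_1\to0$. By the subsequence principle this holds
along the whole sequence, and it implies
\[
e^{-H^\alpha_\mu(q_n)}\,\frac{g}{p_n}\;\to\;
Z^{-1/(1-\alpha)}g^{1/\beta_2}\qquad\text{in $\mu$-measure.}
\]
One may view $p_n(x)/g(x)$ as the effective length of the cell at $x$.
The limit thus gives a precise meaning to the suggestion in
\cite{KrLi12} that a multiple of $g^{1/\beta_2}$ acts as the point
density of every asymptotically optimal sequence.

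The method is one-dimensional at one point. The single-cell bound has
an analog in $\R^d$, with the moment of a ball in place of $C(r)$, but
the matching construction needs these balls to tile space. Intervals do
so, while Euclidean balls in higher dimensions do not. The question
about vector quantizers raised in \cite{KrLi12} is therefore not
settled here.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem_cell}]
(i) Let $\psi$ be bounded and Lipschitz. Since $D_n\to0$, we have
$q_n(x)-x\to0$ in $\mu$-measure, and so
$\|\psi\circ q_n-\psi\|_1\to0$. The contraction $E_n$ fixes
$\psi\circ q_n$. Hence
\[
\|E_n\varphi-\varphi\|_1\le2\|\varphi-\psi\circ q_n\|_1
\to2\|\varphi-\psi\|_1 .
\]
Bounded Lipschitz functions are dense in $L^1(\mu)$, so (i) follows.

\smallskip\noindent
(ii) Let $a\in\R$ and $t>0$, and let $F$ be a Borel set on which
$g\le t$. Then $\mu\{x\in F:|x-a|>y\}\ge\mu(F)-2ty$ for $y>0$, and
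therefore
\begin{equation}\label{eq_ball}
\int_F|x-a|^r\,d\mu(x)\ge\int_0^{\mu(F)/(2t)}ry^{r-1}\bigl(\mu(F)-2ty\bigr)\,dy
=C(r)\frac{\mu(F)^{1+r}}{t^r}.
\end{equation}
For positive rationals $b,t$ let $B=\{\varphi\ge b,\ g\le t\}$. Apply
\eqref{eq_ball} with $a=q_n(x)$ and $F=B\cap T_n(x)$. Since
$\mu(F)=p_n(x)E_n1_B(x)$, this gives
\[
\frac{E_n(\varphi\rho_n)}{p_n^r}\ge C(r)\frac b{t^r}\,(E_n1_B)^{1+r}
\qquad\text{a.e.}
\]
By (i) and a diagonal argument, there is a subsequence along which
$E_n1_B\to1_B$ a.e.\ for all of these countably many sets $B$. For
almost every $x$, the limit inferior of the left side is then at least
$C(r)b/t^r$ for all rationals $0<b\le\varphi(x)$ and $t\ge g(x)$. If
$\varphi(x)>0$, let $b\uparrow\varphi(x)$ and $t\downarrow g(x)$. If
$\varphi(x)=0$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rate}]
1. \emph{Histograms.} Partition $\R$ into the blocks $(-1,1)$ and
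$\pm[2^j,2^{j+1})$, $j\ge0$. By Markov's inequality, the blocks with
index $j$ have probability $O(2^{-jr})$. Also
$(1+r)\beta_1-1=\alpha r^2/(1-\alpha+r)>0$. Summing over the blocks
$B$, we find
\begin{equation}\label{eq_blocks}
\sum_B\mu(B)^\alpha<\infty,\qquad
\sum_B\mu(B)^{\beta_1}\lambda(B)^{1-\beta_1}<\infty .
\end{equation}
Cut each block into $k$ intervals $J$ of equal length, and let $g_k$
take the value $g_J=\mu(J)/\lambda(J)$ on $J$. Put
\[
Z_k=\int g_k^{\beta_1}\,d\lambda=\sum_Jg_J^{\beta_1}\lambda(J),\qquad
K_k=2\sum_J\mu(J)^\alpha\le2k\sum_B\mu(B)^\alpha<\infty .
\]
On each block, $\int_B|g_k-g|\,d\lambda\to0$ by Lemma~\ref{lem_cell}(i)
for the uniform distribution on $B$. Since
$|g_k^{\beta_1}-g^{\beta_1}|\le|g_k-g|^{\beta_1}$, H\"older's
inequality gives
$\int_Bg_k^{\beta_1}\,d\lambda\to\int_Bg^{\beta_1}\,d\lambda$. It also
bounds these integrals by $\mu(B)^{\beta_1}\lambda(B)^{1-\beta_1}$. By
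\eqref{eq_blocks} and dominated convergence, $Z_k\to Z<\infty$. Clearly
$Z>0$.

\smallskip\noindent
2. \emph{Upper bound.} Fix $k$ and let $\varepsilon>0$. We define a
quantizer $q$ on each $J$ separately. If $\mu(J)=0$, let $q$ be
constant on $J$. Otherwise put $\Delta=\varepsilon g_J^{-1/\beta_2}$
and round each $x\in J$ to the nearest point of
$\tau+\Delta\mathbb Z$, breaking ties upward. If $\tau$ is uniform on
$[0,\Delta)$, the rounding error at any fixed $x$ is uniform on
$[-\Delta/2,\Delta/2]$, with $r$th absolute moment $C(r)\Delta^r$. By
Fubini's theorem and \eqref{eq_exp}, we can choose $\tau$ so that
\[
\int_J|x-q(x)|^r\,d\mu(x)\le C(r)\Delta^r\mu(J)
=C(r)\varepsilon^rg_J^{\beta_1}\lambda(J).
\]
The rounding cuts $J$ into $N\le\lambda(J)/\Delta+2$ pieces. By
concavity and \eqref{eq_exp}, the $\alpha$th powers of their
probabilities sum to at most
\[
N^{1-\alpha}\mu(J)^\alpha
\le\bigl((\lambda(J)/\Delta)^{1-\alpha}+2\bigr)\mu(J)^\alpha
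=\varepsilon^{\alpha-1}g_J^{\beta_1}\lambda(J)+2\mu(J)^\alpha .
\]
Pieces of different intervals may share a codepoint, but merging them
cannot increase the sum of $\alpha$th powers. Summing over $J$ gives
\[
D_\mu(q)\le C(r)\varepsilon^rZ_k,\qquad
e^{(1-\alpha)H^\alpha_\mu(q)}\le\varepsilon^{\alpha-1}Z_k+K_k .
\]
For large $R$, choose $\varepsilon$ with
$\varepsilon^{\alpha-1}Z_k+K_k=e^{(1-\alpha)R}$. As $R\to\infty$, we
have $\varepsilon\to0$ and
\[
e^{rR}D^\alpha_\mu(R)\le C(r)Z_k\bigl(Z_k+\varepsilon^{1-\alpha}K_k\bigr)^s
\to C(r)Z_k^{\beta_2}.
\]
Letting $k\to\infty$ yields
$\limsup_{R\to\infty}e^{rR}D^\alpha_\mu(R)\le Q_{\alpha,r}(\mu)$.

\smallskip\noindent
3. \emph{Lower bound.} Let $L$ be a real number greater than
$\liminf_{R\to\infty}e^{rR}D^\alpha_\mu(R)$. There are $R_n\to\infty$
and quantizers $q_n$ with $H^\alpha_\mu(q_n)\le R_n$ and
$D_n\le Le^{-rR_n}$. Thus $D_n\to0$ and $S_n^sD_n\le L$.
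Lemma~\ref{lem_cell}(ii), in the form \eqref{eq_key} with $\varphi=1$,
and inequality \eqref{eq_amgm} show that along a subsequence
\[
\liminf_{n\to\infty}m_n\ge\bigl(Q_{\alpha,r}(\mu)/L\bigr)^{1/(1+s)}\,w
\qquad\text{a.e.}
\]
Both $m_n$ and $w$ have $\mu$-integral one, so Fatou's lemma gives
$L\ge Q_{\alpha,r}(\mu)$.
\end{proof}

\end{document}
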